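# Stokes handlebodies and two-dimensional Betti spaces in every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beimler and Olsen proved that each of the ten rank-two Painlevé Betti spaces is the Weinstein manifold obtained by attaching handles along its Stokes Legendrian. We determine exactly when this holds for Stokes data of arbitrary rank, genus and ramification with coprime multiplicities. The answer is an explicit linear condition. When the condition fails but the Betti space is still a surface, the handlebody is the Betti space with extra 2-handles attached.

## 1. Results

Let Σ be a compact connected Riemann surface of genus $g$ with a nonempty finite set $S$ of punctures. At each puncture choose a local coordinate $x$ with a simple pole there. An *exponent* is a finite sum $q=\sum_{\sigma\in\mathbb Q_{>0}}c_\sigma x^\sigma$, and we put $\deg 0=0$. A *circle* is a monodromy orbit of exponents. Its cardinality $r$ is its *ramification* and its degree $\sigma$ is its *slope*. The circle $\{0\}$ is *tame*.

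A *Stokes datum* $\mathcal D$ of rank $n$ assigns to each $a\in S$ a finite list $I_a$ of circles, with multiplicities $d_i\ge1$ satisfying $\sum_{i\in I_a}r_id_i=n$. A circle is listed once for each eigenvalue of its formal monodromy. **We always assume $\gcd_i d_i=1$.** This includes the microlocal rank one setting of [BO], where all $d_i=1$.

Two spaces are attached to $\mathcal D$ (see §2).

* $M(\mathcal D)$ is the Betti space with generic eigenvalues. It is a smooth affine variety, hence a Weinstein manifold.
* $W(\mathcal D)$ is the Weinstein 4-manifold obtained from $T^*(\Sigma\setminus S)$ by attaching 2-handles along the Stokes Legendrian.

As in [BO], we identify Weinstein domains with their completions. We write $\simeq$ for Weinstein deformation equivalence. For $i,j\in I_a$ put
$$A_{ij}=\sum_{q\in i,\ q'\in j}\deg(q-q')\in\mathbb Z,\qquad e_i=n+\frac1{r_i}\Big(\sum_{j\in I_a}d_jA_{ij}-d_i\Big).$$
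Call $\mathcal D$ **balanced** if $e_i$ takes a single value $e_a$ on each $I_a$, and $\sum_a e_a=(2-2g)n$.

The **basic** data are:

* the ten Painlevé data;
* rank one on a torus;
* the tame data $\tilde E_6,\tilde E_7,\tilde E_8$ on the three-punctured sphere. These have ranks $n=3,4,6$ and $m_a$ eigenvalues of multiplicity $n/m_a$ at $a$, where $(m_a)=(3,3,3),(2,4,4),(2,3,6)$.

**Theorem A.** Let $\mathcal D$ be a Stokes datum, $M=M(\mathcal D)$ and $W=W(\mathcal D)$.

1. The following are equivalent: $W\simeq M$; $W$ is homeomorphic to $M$; $\mathcal D$ is balanced.
2. Suppose that $M$ is a nonempty surface. Then $M$ is isomorphic to a generic Betti space of a basic datum. Moreover, $W$ is obtained from $M$ by attaching $\chi(W)-\chi(M)\ge0$ Weinstein 2-handles.

The proof uses two invariance results which hold for Betti spaces of any dimension. The Fourier transform preserves the handlebody (Theorem 3), and it is an algebraic isomorphism of generic Betti spaces (Theorem 6).

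**Examples.** For $k\ge3$, the Fourier transform of the circle of $z^k+z^{5/2}$ is a balanced datum of rank $2k-2$ and multiplicity one. So $W\simeq M$ occurs in unbounded rank.

On the other hand, take one puncture on $\mathbb P^1$ with circles $0,0,z^3$, each of multiplicity one. Then $(e_i)=(5,5,8)$. Theorems 3 and 6 show that $M$ is the PII(FN) surface and that $W$ has one extra handle. So the unrestricted extension of [BO] is false in rank three.

### Previous work

Beimler and Olsen [BO, Theorem 1.1] proved $W\simeq M$ for the ten Painlevé data. **We use their theorem as an input.** Beimler, Hu, Olsen and Shende [BHOS] later gave other handle presentations and proved mirror symmetry for the same ten data. Mirror symmetry has also been studied for affine log Calabi–Yau surfaces [Va] and for sink-recurrent cluster varieties [HS]. I know of no earlier comparison of $W$ with $M$ in rank at least three.

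Algebraicity of the Fourier transform on Betti spaces was known in special cases [Bo1, DH] and is stated as an expectation in [Do2]. See [ES] for six rank-three systems, and [Mo] for a topological description of the transform. Douçot [Do1] proved that a numerical diagram is Fourier invariant. Theorem 3 is a symplectic counterpart of that result.

The first assertion of A(2) confirms Boalch's expected list of surfaces [Bo2] for these Betti spaces. Related classifications are due to Kostov [Ko] (tame data), Hiroe and Oshima [HO] (unramified formal data) and Rains [Ra] (sheaves on rational surfaces). Our reduction in §5 adapts the Katz–Arinkin algorithm [Ar].

## 2. Preliminaries

### 2.1 Betti spaces

We use the standard theory in [BY, Bo3]; for the comparison with sheaves see [Su, Appendix B]. A Stokes local system is a local system $L$ on $\Sigma\setminus S$ with a flag in each non-Stokes direction, indexed by the exponents ordered by growth. Near every direction, these flags must come from one splitting $L=\bigoplus L_q$.

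The space $M_\mu$ parametrizes those whose formal monodromy is semisimple, with an eigenvalue $\mu_i$ of multiplicity $d_i$ on the circle $i$. Taking determinants gives a condition $\prod\mu_i^{d_i}=\pm1$, with a fixed sign. By coprimality this defines an irreducible variety, and *generic* means in a dense Zariski open subset of it.

A proper subobject would give a second, independent monomial relation. So for generic $\mu$ all objects are irreducible. Then $M_\mu$ is a smooth affine coarse moduli space, the quotient of the smooth affine variety $\mathcal R_\mu$ of Stokes representations. If it is nonempty, then
$$\dim_{\mathbb C}M_\mu=2+(2g-2)n^2+\sum_i d_ir_ie_i. \tag{1}$$

Call a strictly plurisubharmonic function on a smooth affine variety *logarithmic* if, near the boundary of some normal crossing compactification, it has the form $-\sum a_k\log|z_k|+\text{smooth}$ with all $a_k>0$. Applying $\sum z_k\partial_{z_k}$ shows that it has no critical points near the boundary, uniformly in compact families. After passing to a common compactification, such functions form a convex set containing $\log(1+\|z\|^2)$. So all of them give the standard Weinstein structure.

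### 2.2 Stokes links

Give $J^1S^1$ the contact form $df-\xi\,d\theta$, and let $O$ be its zero section. For a finite monodromy-invariant set $Q$ of exponents, let $\Lambda(Q)$ be the union of the 1-jets of the functions $\theta\mapsto\operatorname{Re}q(Re^{i\theta})$, for $R\gg0$. Repeated circles are represented by parallel copies (Reeb push-offs). Links are oriented by $\theta$ and labelled by circles, and all isotopies below respect this. We use Legendrian satellites, which depend only on the isotopy classes of the companion and the pattern [NT].

Put $C_\sigma=j^1(\cos\sigma\theta)$. A *stack* is a link $\bigcup_k c_kC_{\sigma_k}$ with $0<\sigma_1\le\sigma_2\le\cdots$ and $0<c_1\ll c_2\ll\cdots$, where $c_k$ scales $(f,\xi)$.

**Lemma 1.**

(a) An equivariant deformation of $Q$ which preserves all $\deg(q-q')$ induces a Legendrian isotopy of $\Lambda(Q)$.

(b) Let $q\mapsto\bar q$ be an equivariant map from $Q$ onto a set $\bar Q$ of exponents. Suppose that $\deg(q-\bar q)<\deg(\bar q-m)$ for all $m\in\bar Q\setminus\{\bar q\}$. Then $\Lambda(Q)$ is a satellite of $\Lambda(\bar Q)$. The pattern on the circle of $m$, of ramification $r$, is $\Lambda(\{q-m:\bar q=m\})$ in the variable $x^{1/r}$.

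(c) If $Q$ consists of nonzero monomials, then $\Lambda(Q)$ is isotopic in $J^1S^1\setminus O$ to a stack. Circles of equal slope can be put in any order.

*Proof.* The distance between the jets of $q\neq q'$ is bounded above and below by constant multiples of $R^{\deg(q-q')}$, uniformly in compact families as in (a). This proves (a).

For (b), adding $j^1\operatorname{Re}m$ gives a contact embedding of a neighbourhood of the zero section over the $r$-fold cover. By the same estimate, these neighbourhoods can be taken disjoint and still contain the patterns.

For (c), the circle of $cx^{s/r}$, with $s/r$ in lowest terms, is determined by its slope and by $c^r$. Configuration spaces of $\mathbb C^*$ are connected. So by (a) we may make the coefficients positive and widely separated. ∎

The map taking an exponent to its leading monomial satisfies the hypothesis of (b). By (a), multiplying all exponents by a nonzero constant does not change the link, so sign conventions are immaterial.

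### 2.3 The handlebody

Let $P$ be a compact surface, and $h$ a Morse function with $\partial P=h^{-1}(c)$ as its regular maximal level. For small $\eta>0$ put
$$\lambda=\lambda_{\rm can}-d\langle p,X\rangle,\qquad X=\eta\nabla h,\qquad \phi=\tfrac12|p|^2+\eta h. \tag{2}$$
Then $D^*P=\{\phi\le\eta c\}\subset T^*P$ is a Weinstein domain, and $\partial P$ is Legendrian in its boundary. A generic path of functions $h$ shows that this pair is unique up to deformation (see [CE]).

Take $P$ to be Σ minus discs around $S$, with boundary knots $K_a$ oriented by $\arg x$. We define $W(\mathcal D)$ by attaching 2-handles to $D^*P$ along the satellites of the $K_a$ with the Stokes links as patterns. This agrees with the construction in [BO, §6.1].

**Lemma 2.** $H_2(W)$ is the lattice of integer vectors $\alpha=(\alpha_i)$ for which $n(\alpha)=\sum_{i\in I_a}r_i\alpha_i$ is independent of $a$. The intersection form satisfies
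$$\langle\alpha,d\rangle=(2g-2)\,n\,n(\alpha)+\sum_i\alpha_ir_ie_i. \tag{3}$$
Thus $\mathcal D$ is balanced exactly when $d$ lies in the radical of this form, and (1) reads $\dim M=2+\langle d,d\rangle$.

*Proof.* The knot labelled $i\in I_a$ is homologous to $r_iK_a$. The only relation among the $K_a$ in $H_1(P)$ is that their sum vanishes. This gives $H_2(W)$.

Intersection numbers are linking numbers with framed push-offs. The companion $\partial P$ bounds the Lagrangian $P$, so it contributes $-\chi(P)n(\alpha)n(\beta)$ to $\langle\alpha,\beta\rangle$. All crossings in the patterns are positive, and $q,q'$ cross on average $2\deg(q-q')$ times per turn. So each pattern contributes $\sum\alpha_i\beta_jA_{ij}$. The surgery framing contributes $-\sum\alpha_i\beta_i$. Setting $\beta=d$ gives (3). ∎

A puncture is *trivial* if its list is a single unramified circle. The *elementary moves* are:

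* changing coordinates;
* *twisting*, which adds one unramified exponent to all exponents at a puncture;
* adding or removing a trivial puncture.

They preserve $\langle d,d\rangle$ and balancedness. They preserve generic Betti spaces, since a scalar monodromy can be moved to another puncture by tensoring with a rank-one local system. They preserve $W$, by Lemma 1(a) and because a handle along $K_a$ turns $D^*P$ into $D^*(P\cup\text{disc})$.

## 3. Fourier invariance of the handlebody

A *rooted datum* lives on $\mathbb P^1$, with $\infty\in S$. We use $x=z$ at ∞ and $x=1/(z-a)$ at a finite puncture. At each finite puncture one tame circle is marked as the *root*.

We temporarily allow roots to have any integer multiplicity, and allow $I_\infty$ to be empty. The other multiplicities are positive and coprime. Every root carries a handle in $W$, so Lemma 2 still holds. A puncture carrying only its root is ignored.

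The Legendre transform sends $q$ to the polar part of the critical value of $q(z)-zw$. It acts on non-root circles as follows [Sa, Do1].

| Circle | Transformed circle | New ramification |
|---|---|---|
| slope $\sigma\ge0$ at $a\ne\infty$ | $-aw+\big(\text{slope }\frac{\sigma}{\sigma+1}\big)$ at ∞ | $r(\sigma+1)$ |
| slope $\sigma>1$ at ∞ | slope $\frac{\sigma}{\sigma-1}$ at ∞ | $r(\sigma-1)$ |
| $bz+(\text{slope }\sigma<1)$ at ∞ | slope $\frac{\sigma}{1-\sigma}$ at $w=b$ | $r(1-\sigma)$ |

Define $\hat{\mathcal D}$ by transforming the non-root circles and keeping their multiplicities. Its rank $\hat n$ is read off at ∞. At each new finite puncture, add a root with the multiplicity required by $\hat n$. Applying the construction twice gives the pullback of $\mathcal D$ by $z\mapsto-z$.

**Theorem 3.** For every rooted datum, $W(\mathcal D)\simeq W(\hat{\mathcal D})$, by an equivalence taking the class $d$ to $\hat d$.

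We first make two local computations. On $\mathbb C^2$ put $v=zw$ and
$$\lambda_\kappa=\operatorname{Re}(w\,dz-\kappa\,dv).$$
The Liouville flow scales $(z,w)$ with weights $(\kappa,1-\kappa)$. For $\kappa=\frac12$ this is the standard ball, and for $\kappa<0$ it is a Weinstein 2-handle. Put $\varsigma=\operatorname{sign}\kappa$. The following coordinates identify $\lambda_\kappa$ with the contact form of $J^1S^1$:
$$\begin{aligned}\{|z|=1\}:&\quad(\theta,f,\xi)=(\varsigma\arg z,\ -\kappa\operatorname{Re}v,\ \varsigma\operatorname{Im}v),\\ \{|w|=1\}:&\quad(\hat\theta,\hat f,\hat\xi)=(\arg w,\ (1-\kappa)\operatorname{Re}v,\ -\operatorname{Im}v).\end{aligned}\tag{4}$$
Flowing from the first hypersurface to the second gives a contactomorphism $\Phi_\kappa$ of $J^1S^1\setminus O$.

**Lemma 4.** Let $\kappa<0$, or let $\kappa=\frac12$ and assume that all slopes exceed 1. Up to isotopy in $J^1S^1\setminus O$, the map $\Phi_\kappa$ takes a stack with slopes σ to a stack with slopes $\hat\sigma=\sigma/(\sigma-\varsigma)$.

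*Proof.* Consider first the single knot $f=-\kappa\cos\sigma\theta$, which is $C_\sigma$ up to scaling and rotation. On it
$$v=\cos\sigma\theta+i|\kappa|\sigma\sin\sigma\theta .$$
The flow preserves arguments, so $\hat\theta=\arg v-\varsigma\theta$. This has positive derivative if $\kappa<0$. The same holds if $\kappa=\frac12$ and $\sigma\ge2$, since then $d\arg v/d\theta\ge2$.

In these cases the image is the jet of an even function $\hat f$ of period $2\pi/\hat\sigma$. By (4),
$$\hat f'<0\ \text{ on }(0,\pi/\hat\sigma),\qquad \hat f(0)>0>\hat f(\pi/\hat\sigma).$$
For any function with these properties, $(\hat f,\hat f')$ never vanishes and determines $\hat\theta$ modulo the period. Its jet is therefore an embedded knot disjoint from $O$. These properties are convex, so linear interpolation gives an isotopy to $C_{\hat\sigma}$.

For $\kappa=\frac12$, the symmetry $(z,w)\mapsto(w,-z)$ exchanges the two charts up to rotation. It reduces the case $1<\sigma<2$ to the case $\sigma>2$.

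Finally, $\Phi_\kappa$ conjugates scaling by $c$ to scaling by $c^{-\kappa/(1-\kappa)}$. So the isotopies for the different knots of a stack have disjoint supports. For $\kappa<0$, the order of the scales and the order of the slopes are both preserved. For $\kappa=\frac12$, both are reversed. ∎

**Lemma 5.** Let $m=cx^{s/r}$ be a leading monomial at a finite puncture, or at ∞ with $s>r$. The pattern of Lemma 1(b) on $m$ is isotopic to the pattern on its Legendre transform. (For a finite puncture, omit the common term $-aw$.)

*Proof.* Let $m+g_0$ and $m+g_1$ be two exponents, and put $q_t=m+(1-t)g_0+tg_1$. The solution $z_t(w)$ of $w=dq_t/dz$ satisfies $\tau\sim\hat\tau$. Here $\tau=x^{1/r}$, and $\hat\tau$ is a constant multiple of $w^{1/(s\pm r)}$ which depends only on $m$. Differentiating the critical value gives
$$\partial_t\hat q_t(w)=(g_1-g_0)(z_t(w)).$$
So the difference of the transformed exponents has the same leading term in $\hat\tau$ as $g_1-g_0$ has in τ. Interpolate linearly between the old and new remainders, and apply Lemma 1(a). ∎

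*Proof of Theorem 3.* Write $Q_{\le1}$ and $\hat Q_{\le1}$ for the exponents of degree at most 1 at ∞ in $\mathcal D$ and $\hat{\mathcal D}$.

**Step 1: attach the handles along the roots.** The root at $a$ is the knot $K_a$. So the result is $D^*\Delta$ for a disc $\Delta\subset\mathbb C$, where $h$ has a local maximum at each finite puncture. This domain is a standard ball. Near $a$ we may take the form (2) to be $\lambda_{-\eta}$, in the coordinates $(z-a,w)$. The belt circle is the boundary $F_a$ of the cotangent fibre at $a$.

By Lemma 1, the other attaching knots near $K_a$ are parallel copies of $K_a$, together with a satellite of a stack. The map $\Phi_{-\eta}$ carries them to a neighbourhood of $F_a$. It takes jets of constants to jets of constants. By Lemmas 4 and 5, the knots become the satellite of $F_a$ with pattern
$$\Lambda(\{\hat q+aw:\ q\text{ a non-root exponent at }a\}).$$

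**Step 2: standardize the ball.** The form $\lambda_{\rm can}-d\langle p,X\rangle$ is contact on $\partial D^*\Delta$ for every sufficiently small multiple $X$ of a vector field pointing outward along $\partial\Delta$. The knot $\partial\Delta$ and the fibres over zeros of $X$ are Legendrian.

Deform $X$, keeping its zeros at the punctures, until it vanishes on a disc containing them all. Then contract the punctures towards $0$. In the second chart of (4), with $\kappa=0$, the fibre $F_a$ is the jet of $\operatorname{Re}(ae^{i\hat\theta})$. By Lemma 1(a,b), the knots from Step 1 together form the satellite of $F_0$ with pattern $\Lambda(\hat Q_{\le1})$.

Now deform the hypersurface to a round sphere and $X$ to $\kappa z\partial_z$, keeping $X(0)=0$. Then increase κ to $\frac12$. Gray stability identifies the boundary with the standard $S^3$, taking $K_\infty$ to $\ell=\{w=0\}$ and $F_0$ to $\ell'=\{z=0\}$.

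**Step 3: compare.** Apply Lemma 1(b) at ∞, sending $Q_{\le1}$ to $0$ and the other exponents to their leading monomials. We find that $W(\mathcal D)$ is the ball with handles along three sublinks:

* the satellite of $\ell$ with pattern $\Lambda(Q_{\le1})$;
* a satellite of a stack in $S^3\setminus(\ell\cup\ell')$, with slopes greater than 1;
* the satellite of $\ell'$ with pattern $\Lambda(\hat Q_{\le1})$.

The map $(z,w)\mapsto(w,-z)$ exchanges $\ell$ and $\ell'$. By Lemmas 4 and 5 it takes this link, up to isotopy, to the corresponding link for $\hat{\mathcal D}$. Coorientation-preserving contactomorphisms of $S^3$ are contact isotopic to the identity [El], so the handlebodies are equivalent. The coordinates of $d$ on the remaining handles are the non-root multiplicities, and these are preserved. ∎

## 4. Fourier invariance of the Betti space

Suppose that the roots have nonnegative multiplicity. Tensoring with rank-one local systems, we may normalize their eigenvalues to 1.

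**Theorem 6.** Let $\mathcal D$ be a rooted datum of rank $n\ge2$, with nonnegative multiplicities and nonempty generic Betti space. Then $\hat n\ge1$ and $\hat{\mathcal D}$ has nonnegative multiplicities. If $\hat n\ge2$, the Fourier transform is an isomorphism of varieties $M_\mu(\mathcal D)\cong M_{\hat\mu}(\hat{\mathcal D})$ for generic μ. The map $\mu\mapsto\hat\mu$ is an isomorphism of the normalized parameter varieties.

*Proof.* **Step 1: a bijection.** A point of $M_\mu$ is an irreducible connection $E$. Its minimal extension $j_{!*}E$ to $\mathbb A^1$ is simple, and hence so is its Fourier transform. Since $n\ge2$, the transform is not supported at a point. So it is the minimal extension of an irreducible connection $\hat E$.

The stationary phase formula [BE, Sa] identifies the formal type of $\hat E$ with $\hat{\mathcal D}$. The eigenvalues are $\hat\mu_i=\pm\mu_i^{\pm1}$, with signs depending only on the circles, and the roots have trivial monodromy. No Jordan blocks arise, because generically the eigenvalues on non-root tame circles differ from 1.

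This proves the first assertion. If $\hat n\ge2$, the inverse transform shows that $E\mapsto\hat E$ is a bijection. By symmetry, it remains to prove that this map is a morphism.

**Step 2: a topological description.** Let $L$ be a Stokes local system. Near each puncture choose splittings $L=\bigoplus L_q$ on finitely many sectors, whose closed overlaps contain no Stokes direction. Let $\rho\geq0$ be a continuous semialgebraic cutoff, equal to 1 near the punctures and supported in sufficiently small discs. Define a sheaf $F(L)$ on $\mathbb C\times\mathbb R$, which is zero over the punctures and elsewhere is the quotient of $L$ with stalks
$$F(L)_{(z,t)}=L_z\Big/\bigoplus_{t+\rho(z)\operatorname{Re}q(z)<0}L_q .$$
Where $\rho=0$, this means $L_z$ for $t\ge0$ and zero for $t<0$. The transition matrices are triangular on the overlaps, so the sheaf is well defined. Its Fourier–Sato transform is
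$$\hat F=Rp_{2!}\,p_1^{-1}F[1],\qquad p_1(z,w,t)=(z,t-\operatorname{Re}zw),\quad p_2(z,w,t)=(w,t).$$

For $c\ge0$, these complexes have canonical maps $F\to T_cF$ to their translates in $t$. Call $F$ and $F'$ *interleaved* if, for some $c$, there are maps $F\to T_cF'$ and $F'\to T_cF$ whose composites are the canonical maps. We use three results.

* The enhanced solution complex of $j_*E$ is $\mathbb C^{\rm E}\overset{+}{\otimes}F(L)$, where $L$ is the Stokes local system of solutions of $E$ ([DK1, §9.8], [DK2, §§5–6]).
* Enhanced solutions intertwine the Fourier and Fourier–Sato transforms [KS].
* Over $\mathbb P^1$, morphisms from $\mathbb C^{\rm E}\overset{+}{\otimes}F$ to $\mathbb C^{\rm E}\overset{+}{\otimes}F'$ are given by $\varinjlim_c\operatorname{Hom}(F,T_cF')$ [DK1, §4.7].

Let $L'$ be the Stokes local system of the Fourier transform of $j_*E$. It is defined on the complement $U$ of the punctures of $\hat{\mathcal D}$. The three results imply:
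$$\widehat{F(L)}\text{ and }F(L')\text{ are interleaved over }U\times\mathbb R. \tag{5}$$

**Step 3: $L'$ varies algebraically.** Apply the construction to the universal family over $\mathcal R_\mu$, with coefficients in $\mathcal O=\mathcal O(\mathcal R_\mu)$. By semialgebraic triviality, $\hat F$ is constructible for one semialgebraic stratification. Its stalks are computed by finite complexes of finite projective $\mathcal O$-modules, compatibly with specialization to points of $\mathcal R_\mu$. The same holds for $R\pi_*\hat F$, where π forgets $t$. We use the fact that such a complex is a projective module if all its specializations lie in degree zero.

The functor $R\pi_*$ inverts the canonical translation maps. By (5), every specialization of $R\pi_*\hat F|_U$ is the local system $L'$. So $\mathcal L'=R\pi_*\hat F|_U$ is a local system of projective $\mathcal O$-modules.

To recover the flags, fix a non-Stokes ray $w(u)$ tending to a puncture as $u\to\infty$. Fix two exponents $q_1,q_2$ of $L'$ which are consecutive on this ray. For $0<\gamma<1$ put
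$$t(u)=-\operatorname{Re}\big(\gamma q_1+(1-\gamma)q_2\big)(w(u)).$$
For large $u$, the complex $\hat F$ is locally constant over the ray, away from finitely many semialgebraic graphs $t=g_k(u)$. Since $|\operatorname{Re}(q_1-q_2)|\to\infty$, each graph stays within bounded distance of $t(u)$ for at most one γ. Choose any other γ. Then $|t(u)-g_k(u)|\to\infty$ for all $k$, and $\hat F$ is constant along the curve $(w(u),t(u))$ for $u\ge u_0$.

At any given point of $\mathcal R_\mu$, both complexes in (5) are eventually constant on arbitrarily long intervals around $t(u)$. Their stalks there are therefore isomorphic, compatibly with the maps from $L'$. So, for large $u$, the adjunction map
$$\mathcal L'_{w(u)}\longrightarrow\hat F_{(w(u),t(u))}$$
specializes to the quotient by the flag step between $q_1$ and $q_2$. By constancy this already holds at $u_0$, which is independent of the point of $\mathcal R_\mu$. Hence the target is projective and the kernel is an algebraic subbundle. Thus $L'$ varies in an algebraic family of Stokes local systems.

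**Step 4: pass to $\hat E$.** The cokernel of $j_{!*}E\to j_*E$ is $\bigoplus_a\delta_a^{\oplus k_a}$, where $k_a$ is the multiplicity of the root at $a$. So $L'$ contains $\bigoplus_aL(e^{-aw})^{\oplus k_a}$, and the quotient is the Stokes local system of $\hat E$.

Since $\hat E$ is irreducible of rank at least 2, the space $\operatorname{Hom}(L(e^{-aw}),L')$ has constant dimension $k_a$. It is cut out by linear equations, so these spaces form a vector bundle on $\mathcal R_\mu$. The subobject and the quotient therefore vary algebraically. We obtain a morphism $\mathcal R_\mu\to M_{\hat\mu}(\hat{\mathcal D})$ which is constant on orbits, and it descends to $M_\mu(\mathcal D)$. ∎

## 5. Reduction to the basic data

Call a Stokes datum *admissible* if it is balanced or its generic Betti space is a nonempty surface. In either case $\langle d,d\rangle=0$. A *Fourier move* on a genus-zero datum consists of choosing roots, passing to $\hat{\mathcal D}$, and erasing the roots of multiplicity zero.

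**Lemma 7.** A Fourier move takes an admissible datum $\mathcal D$ to an admissible datum $\mathcal D'$ of rank at least 2. The manifold $W(\mathcal D)$ is obtained from $W(\mathcal D')$ by attaching one 2-handle for each erased root. If $\mathcal D$ is balanced, then no root is erased and $\mathcal D'$ is balanced. If either generic Betti space is nonempty, the two are isomorphic.

*Proof.* Suppose that $\mathcal D$ is balanced. Then so is $\hat{\mathcal D}$, by Theorem 3 and Lemma 2. At a finite puncture of $\hat{\mathcal D}$, let $0$ be the root and let $i$ be a non-root circle of least slope. Put $J=\sum_{j\ne0}d_jr_j\sigma_j$. Since $A_{ij}\le r_ir_j\sigma_j$ for $j\ne0$,
$$\hat n+J-d_0=e_0=e_i\le\hat n+J+d_0\sigma_i-d_i/r_i .$$
Hence $d_0(1+\sigma_i)\ge d_i/r_i>0$. So all multiplicities are positive, and $\hat n\ge1$.

If instead $M(\mathcal D)\neq\emptyset$, then Theorem 6 gives nonnegative multiplicities and $\hat n\geq1$. In genus zero, rank one has $\langle d,d\rangle=-2$, so neither rank equals 1. The remaining assertions follow from Theorem 3, and from Theorem 6 applied in either direction. ∎

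**Proposition 8.** Every admissible datum is reduced to a basic datum by elementary moves and Fourier moves.

*Proof.* We use three observations.

(i) If $r_i=1$, then $e_i\ge n-d_i\ge0$, and $e_i=0$ only at a trivial puncture.

(ii) If $r_i\ge2$, then $A_{ii}\ge r_i-1$ and $A_{ij}>0$ for every $j$. So $e_i\ge n$. Equality requires that $r_i=2$ and that $i$ be the only circle at its puncture.

Call a puncture *halved* if all its multiplicities equal $n/2$.

(iii) Suppose that all circles at a nontrivial puncture are unramified and have the same value $e_i=e_a$. Then $e_a\ge n/2$. If $e_a\in\{n/2,n\}$, the puncture is halved.

To prove (iii), choose $i$ with least multiplicity, so that $d_i\le n/2$. We have
$$e_a=n-d_i+\sum_jd_j\deg(q_i-q_j)\ge n/2 .$$
Equality forces $d_i=n/2$. If $e_a=n$, then exactly one $j$ has $q_j\ne q_i$, and $d_j=d_i$. Applying the same argument to $j$ shows that there are only two circles.

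**Positive genus.** By (3), (i) and (ii), we must have $g=1$ and only trivial punctures. Coprimality gives $n=1$.

From now on let $g=0$, and remove all trivial punctures.

**Rank two.** If the two exponents at a puncture differ in degree $k/2$, its Stokes link is the 2-braid with $k$ crossings. It contributes $2+k$ to $\sum d_ir_ie_i=8$ if $k$ is even, and $3+k$ if $k$ is odd. The possible lists of values of $k$ are
$$(5),\ (6),\ (3,0),\ (4,0),\ (1,1),\ (2,1),\ (2,2),\ (1,0,0),\ (2,0,0),\ (0,0,0,0).$$
These are the ten Painlevé data.

**Rank $n\ge3$.** It suffices to lower the rank unless the datum is a twist of $\tilde E_6$, $\tilde E_7$ or $\tilde E_8$. By coprimality, *not all punctures are halved*.

Put $e_a=\min_{i\in I_a}e_i$. Since $\sum d_ir_ie_i=2n^2$,
$$\sum_ae_a\le2n,\quad\text{with equality exactly when the datum is balanced.} \tag{6}$$
Choose a minimizing circle at each puncture, ramified if possible.

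Suppose that the chosen circles at the finite punctures are unramified. Twist them to be tame and use them as roots. Let $i$ be a minimizing circle at ∞. The table in §3 and (6) give
$$\hat n=\sum_{a\ne\infty}e_a+\sum_{j\in I_\infty}d_jr_j(\sigma_j-1)_+\ \le\ n-\frac1{r_i}\sum_{j\in I_\infty}d_jB_j, \tag{7}$$
where $B_j=A_{ij}-\delta_{ij}-r_ir_j(\sigma_j-1)_+$ is an integer.

*Case 1: at least two chosen circles are ramified.* By (i), (ii) and (6), there are exactly two punctures and both are halved. This is impossible.

*Case 2: exactly one chosen circle $i$ is ramified.* Put it at ∞. Twist so that its slope $\sigma=s/r$, in lowest terms, has $r\ge2$. At most a fraction $1/r$ of the exponents in $i$ share any given leading term. Thus
$$A_{ij}\ge r_ir_j\,\sigma(1-1/r),\qquad\text{and}\qquad A_{ij}=r_ir_j\max(\sigma,\sigma_j)\ \text{ if }\sigma_j\ne\sigma. \tag{8}$$

Suppose that $\sigma>2$. Then $\sigma(1-1/r)\ge5/4$ and $d_i/r_i\le n/4$, so $e_i\ge2n$. Equality must hold throughout. Then ∞ is the only puncture and it is halved, which is impossible.

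So $\sigma<2\le r$. By (8), $A_{ij}>r_ir_j(\sigma_j-1)_+$ for all $j$. Hence $B_i\ge0$, and $B_j>0$ for $j\neq i$. By (7) the rank drops, unless the datum is balanced, $I_\infty=\{i\}$ and $B_i=0$. In that event (8) gives
$$1\ge(r_i/r)^2\,s(r-1)\quad\text{if }\sigma<1,\qquad 1\ge(r_i/r)^2(r^2-s)\quad\text{if }1<\sigma<2 .$$
So $r_i=r=2$ and $s\in\{1,3\}$. Then ∞ is halved and $e_\infty\in\{n,3n/2\}$. The other punctures have only unramified circles, and their values $e_a$ sum to $n$ or $n/2$. By (iii) they are all halved, which is impossible.

*Case 3: no chosen circle is ramified, and the datum is not balanced.* Make all punctures finite and add a trivial tame puncture at ∞. A Fourier move gives rank $\hat n=\sum e_a<2n$. The new datum has slopes at most 1 at ∞. Its only finite puncture is tame and has a circle of multiplicity $n$. Use this circle as the root for a second Fourier move. The resulting rank is $\hat n-n<n$. (This is middle convolution.)

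*Case 4: the datum is balanced and all circles are unramified.* Suppose that some puncture has two distinct exponents and is not halved. Put it at ∞. Choose a circle $i$ there with $d_i+n_0<n$, where $n_0$ is the total multiplicity of its exponent. This is possible: either some exponent has $n_0<n/2$, or there are two exponents with $n_0=n/2$ and some $d_i<n/2$.

Twist so that $q_i=0$. Then $B_i=-1$, the other tame circles have $B_j=0$, and the remaining circles have $B_j=1$. So (7) gives $\hat n\le n_0+d_i<n$.

Otherwise every puncture is halved or has a single exponent. A puncture with a single exponent has $m_a$ circles of equal multiplicity, and $e_a=n(1-1/m_a)$. Not all punctures are halved, so some $m_a\ge3$, and there $2n/3\le e_a<n$.

Suppose that some halved puncture $b$ has two exponents. Then $e_b\ge n$ and $e_b\in\frac n2\mathbb Z$, so (6) forces $e_b=n$. The remaining punctures then contribute an amount in $(0,n/3]$, which contradicts (iii).

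So after twisting the datum is tame, with $\sum(1-1/m_a)=2$ and some $m_a\ge3$. The solutions are $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$. Coprimality gives $n=3,4,6$. ∎

## 6. The three exceptional cases

**Theorem 9.** $W\simeq M$ for $\tilde E_6$, $\tilde E_7$ and $\tilde E_8$.

We use a theorem of Etingof, Oblomkov and Rains [EOR]. In these cases the generic Betti space is the complement of an irreducible nodal anticanonical curve $D$ in a smooth del Pezzo surface, of degree $3,2,1$ respectively.

*Proof.* **Step 1: degenerate $M$ to $(\mathbb C^*)^2/\mathbb Z_n$.** For $n=3,4,6$, let $Y$ be $\mathbb P^2$, $\mathbb P^1\times\mathbb P^1$ or the toric del Pezzo surface of degree 6. The group $\mathbb Z_n\subset SL_2(\mathbb Z)$ rotates the fan and acts freely on the toric boundary. So $Y/\mathbb Z_n$ is a del Pezzo surface of degree $3,2,1$ with singularities of type A. The image of the boundary is an irreducible nodal anticanonical curve in the smooth locus.

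By [HW], del Pezzo surfaces of these degrees with at most Du Val singularities are hypersurfaces of degree $n$ in $\mathbb P^3$, $\mathbb P(1,1,1,2)$ or $\mathbb P(1,1,2,3)$. Choose coordinates with $D=\{x_0=0\}$. The anticanonical ring modulo $x_0$ is the section ring of a line bundle on $D$. The automorphisms of $D$ act transitively on line bundles of a given positive degree. So all our equations can be written as $G_\infty+x_0G'$, with the same $G_\infty$.

The smooth members form a connected Zariski open set in the space of polynomials $G'$. By §2.1, their affine parts are Weinstein equivalent. Write $X_0=(\mathbb C^*)^2/\mathbb Z_n=\{G=0\}\subset\mathbb C^3$. It follows that
$$M\simeq X_\epsilon:=\{G=\epsilon\}\quad\text{for small }\epsilon\ne0 .$$

**Step 2: a function on $X_0$.** Use logarithmic coordinates $x+iy$ on $(\mathbb C^*)^2$, with $x\in T^2$. Let $\psi(y)$ be the Fubini–Study potential of the anticanonical embedding of $Y$ by monomials. It is invariant, strictly convex and logarithmic. Up to a constant, it equals $\frac12|y|^2+O(|y|^3)$ for an invariant Euclidean metric.

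The orbifold $T^2/\mathbb Z_n$ is a sphere with three cone points, of orders $m_a$. Choose a Morse function $h$ on it whose only local maxima are the cone points, with $h=-\frac12|x-x_a|^2$ near each. Let χ be an invariant compactly supported cutoff equal to 1 near $y=0$, and put
$$\phi_0=\psi(y)+\eta\,\chi(y)h(x).$$
For small η this is strictly plurisubharmonic, and its critical points are those of $h$ on $\{y=0\}$.

Put $p=-\nabla\psi(y)$. On $\{\phi_0\le0\}$ we have $|p|=O(\sqrt\eta)$. Both $-d^c\phi_0$ and the form (2) equal $p\,dx-\eta\nabla h\cdot dp+O(\eta|p|)$, with differential $dp\wedge dx+O(\eta)$. The two functions agree up to $O(|p|^3)$. For convex combinations of the forms and of the functions, the Liouville field therefore satisfies
$$Z=p\,\partial_p+\eta\nabla h+O(\eta|p|+\eta^2|\nabla h|),\qquad d\phi(Z)\ge\tfrac12\big(|p|^2+\eta^2|\nabla h|^2\big).$$
All these forms restrict to zero on $\{y=0\}$. So a sublevel set of $\phi_0$ just below 0 is equivalent to $D^*P$, where $P$ is a pair of pants. The stable discs of the three singular points meet its boundary in the knots $K_a$.

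Now work near a singular point, with $k=m_a$. Put $\zeta=x-x_a+iy$ in orthonormal coordinates, and $u,v=\zeta_1\pm i\zeta_2$. The invariants of the stabilizer are $U=u^k$, $V=v^k$ and $t=uv$. Up to a positive factor, which we suppress,
$$\phi_0=|u|^2+|v|^2-A\operatorname{Re}t+O(|\zeta|^3),\qquad A=2\,\frac{1+\eta}{1-\eta}>2 .$$

Extend $U,V,t$ to local coordinates on $\mathbb C^3$. Then $G=C\gamma^{2k}(UV-t^k)$, where $C\ne0$ is constant and γ is holomorphic with $\gamma(0)=1$. Replace $(U,V,t)$ by $(\gamma^kU,\gamma^kV,\gamma^2t)$, and $(u,v)$ by $(\gamma u,\gamma v)$. This changes only the cubic remainder of $\phi_0$.

Cut that remainder off in a tiny ball. This is a $C^2$-small change which creates no critical points, and it moves $K_a$ by a Legendrian isotopy. In the ball we now have
$$X_\epsilon=\Big\{UV=\prod_{j=1}^k(t-t_j)\Big\},$$
where the $t_j$ are distinct and tend to 0 with ε.

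**Step 3: a function on $X_\epsilon$.** We use the Gibbons–Hawking potential. The local surface is the quotient of $\{u_jv_j=t-t_j,\ 1\le j\le k\}$ by the torus $\{\prod s_j=1\}$, acting by $(s_ju_j,s_j^{-1}v_j)$. Here $U=\prod u_j$ and $V=\prod v_j$.

On each orbit, $\frac1k\sum(|u_j|^2+|v_j|^2)$ is minimal where $|u_j|^2-|v_j|^2=2\nu$ is independent of $j$. The minimum is the potential of the Kähler quotient, so it is smooth and strictly plurisubharmonic. Subtracting $A\operatorname{Re}t$ gives the strictly plurisubharmonic function
$$\phi_\epsilon=\frac2k\sum_j\sqrt{\nu^2+|t-t_j|^2}-A\operatorname{Re}t .$$
Away from the singular point it converges smoothly to $\phi_0$ as $\epsilon\to0$.

Outside the balls, write $\phi_0=-\log\|x_0\|^2$ and extend this Hermitian metric smoothly to the nearby fibres. Patching with a cutoff gives a logarithmic function $\phi_\epsilon$ on all of $X_\epsilon$, for small ε. Its critical points outside the balls are small perturbations of those of $\phi_0$. Its sublevel set at a fixed small negative level is still equivalent to $D^*P$.

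**Step 4: the handles.** In each ball, the map $(t,\nu)$ is the quotient by the circle action $(U,V)\mapsto(e^{i\alpha}U,e^{-i\alpha}V)$. It is a submersion away from the $k$ fixed points $(0,0,t_j)$. Since $\partial\phi_\epsilon/\partial\operatorname{Re}t\le2-A<0$, only these points can be critical. At the $j$-th, the quadratic part is
$$\tfrac1k(|u_j|^2+|v_j|^2)-\operatorname{Re}(A_ju_jv_j),\qquad|A_j|\ge A-\tfrac{2(k-1)}k>\tfrac2k .$$
So each is nondegenerate of index 2.

The circle action preserves the Liouville form, and its moment map is a nonzero multiple of ν. Hence $Z\nu=\nu$, and the stable discs are circle-invariant subsets of $\{\nu=0\}$. Trajectories in this hypersurface project to gradient lines in the $t$-plane, where the gradient has norm at least $A-2$. So they stay in the ball down to the fixed negative level, provided that level was chosen close enough to 0.

Each regular level meets $\{\nu=0\}$ in an annulus foliated by Legendrian circle orbits. This annulus is transverse to the contact planes, because the contraction of the symplectic form with the generator of the action is nonzero on them. So distinct leaves are parallel copies of one another.

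Each attaching circle is such a leaf. If it flows down into another critical point, first move it to a nearby leaf. The $k$ attaching circles then descend to distinct leaves of the lowest annulus. At $\epsilon=0$, one leaf of this annulus is $K_a$.

Thus $X_\epsilon$ is $D^*P$ with handles along $m_a$ parallel copies of each $K_a$. This is $W$. ∎

## 7. Proof of Theorem A

The basic data are balanced: they have $\langle d,d\rangle=0$, and $e_i$ is constant at each puncture by symmetry. They satisfy $W\simeq M$. This is [BO, Theorem 1.1] for the Painlevé data and Theorem 9 for the exceptional data. On the torus it is the equivalence $T^*T^2\simeq(\mathbb C^*)^2$.

Let $\mathcal D$ be admissible. Proposition 8 reduces it to a basic datum $\mathcal D_0$. Let $N$ be the total number of roots erased on the way. Apply Lemma 7 backwards along the reduction, starting from the nonempty space $M(\mathcal D_0)$. We get $M(\mathcal D)\cong M(\mathcal D_0)$. We also get that $W(\mathcal D)$ is obtained from $W(\mathcal D_0)\simeq M(\mathcal D)$ by attaching $N$ 2-handles. In particular $N=\chi(W)-\chi(M)$. This proves (2).

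If $\mathcal D$ is balanced, then it is admissible and $N=0$ by Lemma 7. So $W\simeq M$, and in particular the two are homeomorphic.

Conversely, suppose that $W$ is homeomorphic to $M$. Then $M$ is a nonempty surface, so $\mathcal D$ is admissible, and $N=0$. Every Fourier move in the reduction therefore preserves the pair $(H_2(W),d)$ with its intersection form. By Lemma 2 it preserves balancedness in both directions, as do the elementary moves. Since $\mathcal D_0$ is balanced, so is $\mathcal D$. ∎
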